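# A sharp minimum energy for free massive particles in the spacetime of relativistic stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the total energy $E$ of a free scalar particle with rest mass $m$ can be in the spacetime of a static spherical star with mass $M$. Classically, $E$ can be arbitrarily small, because the central redshift is unbounded even for reasonable matter. We prove that in quantum field theory
$$E\ \ge\ \min\left\{\frac45\,mc^2,\ \frac{k}{27}\,\frac{\hbar c^3}{GM}\right\},$$
whatever the radius of the star. Here the density and pressures are nonnegative, and $k=1$, $2$ or $3$ according to the pressure condition imposed. Every perfect fluid with $p\le\rho$ obeys the bound with $k=2$, and collisionless matter obeys it with $k=3$. Each value of $k$ is optimal under its pressure condition. No positive bound survives if the weakest condition is relaxed by any constant factor.

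## I. INTRODUCTION

A free particle in Minkowski spacetime cannot have less energy than its rest energy. In a static gravitational field it can, since the conserved energy is redshifted by the lapse $N=\sqrt{g_{tt}}$. Castiñeiras, Crispino, Matsas and Vanzella [1] studied such particles and asked for the minimum energy $E_{\min}=\hbar\omega_{\min}$ that a given spacetime allows. They found $E_{\min}=0$ in the Rindler wedge and outside Reissner-Nordström black holes. For stars of uniform density they computed the lowest levels numerically, and found them above the classical minimum $mc^2N(0)$, the energy of a particle at rest at the center.

Gossel, Berengut and Flambaum [2] later found that $E_{\min}$ tends to zero along two families of stars as the metric becomes singular. The uniform-density star has since been studied through exact solutions [3], near the Buchdahl limit [4] and in the weak-field limit [5]. Sussman [6] proved that a broad class of static bodies supports infinitely many bound states. The only general lower bound known to us is the classical one, a version of the usual gap estimate for stationary spacetimes [7]. It degenerates as $N(0)\to0$. This raises the following question: *is there a minimum energy that depends only on the masses of the particle and of the star?*

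We show that there is, and we find its value. We use units with $\hbar=c=G=1$. Let the density $\rho$, the radial pressure $p_r$ and the tangential pressure $p_T$ be nonnegative, and consider three nested classes of stars.

| Class | Condition | Includes | $\omega_c$ |
|---|---|---|---|
| I | $2p_T\le\rho+p_r$ | classes II and III | $1/(27M)$ |
| II | $2p_T\le\rho+p_r$ and $p_r\le\rho$ | all perfect fluids with $p\le\rho$ | $2/(27M)$ |
| III | $p_r+2p_T\le\rho$ | collisionless matter; fluids with $3p\le\rho$ | $3/(27M)$ |

Our main result is that every star in the corresponding class satisfies
$$\omega_{\min}\ \ge\ \min\{4m/5,\ \omega_c\}.\tag{1.1}$$
The constants are optimal. For fixed $M$ and any $m\ge5\omega_c/4$,
$$\inf_{\text{class}}\omega_{\min}=\omega_c,\qquad\text{whereas}\qquad \inf_{\text{class}}\,mN(0)=0 .\tag{1.2}$$
For light particles, $mM\le1/27$, all three classes obey
$$\omega_{\min}^2\ \ge\ m^2-m^4M^2\left[1+5(27mM)^2\right]^2 ,\tag{1.3}$$
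which gives the exact leading term of the binding energy as $mM\to0$. Finally, if the condition of class I is replaced by $2p_T\le\gamma(\rho+p_r)$ with any $\gamma>1$, the infimum of $\omega_{\min}$ is zero.

Three of our tools are borrowed. The barrier arguments for the Einstein equations follow Bondi [8] and Karageorgis and Stalker [9], who used them to bound $2M/R$ (see also Andréasson [10]). The monotonicity in Sec. III is a radial form of weighted mean-curvature comparison [11,12], which we use in the spirit of Bray's comparison with the Schwarzschild geometry [13]. Completing the square is the standard route to Hardy inequalities [14]. To our knowledge, the bounds (1.1) and (1.3) and the optimal constants (1.2) are new.

In Sec. II we examine a self-similar star, where the existence of a threshold can be seen explicitly. In Sec. III we derive the geometric estimates for general stars, and in Sec. IV we use them to prove Eqs. (1.1) and (1.3). Section V completes the proof of optimality, and Sec. VI discusses the consequences.

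## II. MASSIVE PARTICLES IN A SELF-SIMILAR STAR

We first fix the general setting. In terms of the proper radial distance $\lambda\ge0$, the line element is
$$ds^2=N(\lambda)^2dt^2-d\lambda^2-r(\lambda)^2(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{2.1}$$
By a *star* we mean a metric of this form with the following properties, where a prime denotes $d/d\lambda$:

- $N$ and $r$ are $C^1$ and piecewise $C^2$, so the density may jump.
- $N>0$ everywhere, and $r>0$ for $\lambda>0$.
- The center is regular: $r(0)=0$, $r'(0)=1$ and $N'(0)=0$.
- For large $\lambda$ the metric is Schwarzschild's, with mass $M>0$ and $N\to1$.

Differential relations are understood piecewise. Define
$$u=r',\qquad v=rN'/N,\qquad d\sigma=d\lambda/r,$$
and let a dot denote $d/d\sigma$. The Einstein equations are
$$8\pi r^2\rho=1-u^2-2\dot u,\qquad 8\pi r^2p_r=u^2+2uv-1,\qquad 8\pi r^2p_T=\dot u+\dot v+v^2,\tag{2.2}$$
and $(u,v)=(1,0)$ at the center.

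For a mode $\phi(\lambda)Y_{l\mathrm m}e^{-i\omega t}$, the Klein-Gordon equation $(\Box+m^2)\Phi=0$ reads
$$-(w\phi')'+w\left[m^2+\frac{l(l+1)}{r^2}\right]\phi=\omega^2\frac{w}{N^2}\,\phi,\qquad w\equiv Nr^2 .$$
The centrifugal term is nonnegative, so the bottom of the one-particle spectrum is given by
$$\omega_{\min}^2=\inf_\phi\ \frac{\int_0^\infty w\,(\phi'^2+m^2\phi^2)\,d\lambda}{\int_0^\infty wN^{-2}\phi^2\,d\lambda}.\tag{2.3}$$
Here $\phi$ ranges over nonzero real Lipschitz functions that vanish for large $\lambda$. Broad trial functions placed far from the star show that $\omega_{\min}\le m$.

We shall need one more trial function. Suppose that $u$ and $v$ equal the same constant on an interval of $\sigma$ of length $L$. There $b\equiv r/N$ is constant and $Nr\propto e^{2u\sigma}$. Measure $\sigma$ from one end, and take $\phi=e^{-u\sigma}\sin(\pi\sigma/L)$ on the interval and zero elsewhere. Since $w\phi'^2d\lambda=Nr\dot\phi^2d\sigma$ and $wN^{-2}d\lambda=b^2Nr\,d\sigma$, we obtain
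$$\omega_{\min}^2\le\frac{u^2+\pi^2/L^2}{b^2}+m^2N_{\max}^2,\tag{2.4}$$
where $N_{\max}$ is the largest lapse on the interval.

Now consider an Einstein cluster [15], that is, a star with $p_r=0$. Equations (2.2) give
$$v=\frac{1-u^2}{2u},\qquad 8\pi r^2\rho=\frac{d}{dr}\left[r(1-u^2)\right],\qquad 2p_T=\frac vu\,\rho .$$
For $\gamma\ge1$ and small $\delta>0$, we choose
$$1-u^2=\frac{2\gamma}{1+2\gamma}\,\min\left\{\frac{r^2}{\delta^2},1\right\},\qquad r\le R\equiv\frac{(1+2\gamma)M}{\gamma},\tag{2.5}$$
with vacuum outside. This is a regular star of mass $M$ with $0\le2p_T\le\gamma\rho$. In the zone $\delta\le r\le R$, $u$ is constant and $N=N(R)(r/R)^\gamma$. Hence $N(0)\to0$ as $\delta\to0$, and the classical minimum energy tends to zero for every $\gamma$.

For $\gamma>1$ the quantum minimum does the same. A fixed function of $r/\delta$ supported in $\delta\le r\le2\delta$ gives
$$\omega_{\min}^2\le \text{const}\times\delta^{2\gamma}\,(\delta^{-2}+m^2)\ \longrightarrow\ 0 .\tag{2.6}$$
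Thus the condition of class I cannot be relaxed by any factor $\gamma>1$. The dominant energy condition alone does not give a positive bound either, since these stars obey it for $\gamma\le2$.

For $\gamma=1$ the star belongs to class III. In the self-similar zone we have $u=v=1/\sqrt3$ and $b=3\sqrt3M$. Applying Eq. (2.4) on $\delta\le r\le\sqrt{3M\delta}$, where $L\to\infty$ and $N_{\max}\to0$, we find only
$$\limsup_{\delta\to0}\ \omega_{\min}\le\frac1{9M}.\tag{2.7}$$
In this case the redshift gained by moving inward is compensated by the kinetic energy needed to localize the particle. We shall see that no star of class III does better, unless the particle is light.

## III. GEOMETRY OF GENERAL RELATIVISTIC STARS

From now on we set $M=1$, and all stars belong at least to class I. Define
$$H=2u+v,\qquad \Delta=u-v,\qquad \mathcal R=4\pi r^2(\rho+p_r-2p_T)\ge0 .$$
Equations (2.2) give
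$$\dot H=v\Delta-\mathcal R,\qquad 8\pi r^2p_r=\frac{H^2-\Delta^2}{3}-1 .\tag{3.1}$$
Since $H=2$ at the center and $p_r\ge0$, we have $H\ge\sqrt3$ everywhere.

To bound $H$ from above we use an elementary barrier principle. A function that starts at or below a constant, and is nonincreasing wherever it exceeds that constant, never exceeds it. For example, $\rho\ge0$ gives $2\dot u\le1-u^2$, and so $u\le1$.

*Class I.* Where $H>3$ we have $v>1\ge u$, and hence $\dot H<0$. Therefore
$$H\le3.\tag{3.2}$$

*Class II.* The condition $p_r\le\rho$ reads $\dot u\le1-u^2-uv$. With Eq. (3.1), it gives
$$\frac{d}{d\sigma}(4u+v)\le2-2u^2-uv-v^2\le2-\frac{(4u+v)^2}{8},$$
so $4u+v\le4$. Now $4u+v=(5H+2\Delta)/3$. Thus $H>12/5$ forces $\Delta<0$ and $v>0$, and hence $\dot H<0$. Using also $u\le1$, we conclude that
$$H\le\frac{12}5,\qquad 5u+v\le5 .\tag{3.3}$$
Adding three times the inequality for $\dot u$ to Eq. (3.1), we also find
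$$\frac{d}{d\sigma}(5u+v)\le3-3u^2-2uv-v^2=3-\frac23H^2-\frac13\Delta^2 .\tag{3.4}$$

*Class III.* Here $\mathcal R\ge8\pi r^2p_r$, so $\dot H\le1-H^2/4-3v^2/4$. Therefore
$$H\le2,\qquad 3\mathcal R\ge H^2-\Delta^2-3.\tag{3.5}$$
The bound $H\le2$ is the first inequality in Eq. (4.1) of Ref. [9].

Next we compare the star with the Schwarzschild spacetime at equal values of
$$a\equiv w^{1/3}.$$
Since $\dot a/a=H/3>0$, $a$ is a radial coordinate running from $0$ to $\infty$. Let
$$P\equiv3a'=H\,(N/r)^{1/3},\qquad \mathcal D\equiv a\frac{d}{da}=\frac3H\frac{d}{d\sigma}.$$
From Eq. (3.1),
$$\mathcal D\ln P=-\frac{2\Delta^2+3\mathcal R}{H^2}\le0 .\tag{3.6}$$

The Komar mass $Q\equiv r^2N'=Nrv$ satisfies $\dot Q=4\pi Nr^3(\rho+p_r+2p_T)\ge0$ and equals $1$ outside the star. Hence $Q\le1$. Using $a^2P=NrH$ and $2\Delta=H-3v$, we obtain
$$\mathcal D\ln N=\frac{3Q}{a^2P}\le\frac{3}{a^2P},\qquad
\mathcal D\ln P\le-F(a,P)\equiv-\frac12\left[1-\frac{3}{a^2P}\right]_+^2,\tag{3.7}$$
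where $[\,\cdot\,]_+$ is the positive part.

For $a\ge a_0\equiv\sqrt3$, let $y(a)\ge3$ be the Schwarzschild radial coordinate with the same value of $a$. The Schwarzschild values of $N$ and $P$ then obey
$$N_S=\sqrt{1-2/y},\qquad a^3=y^2N_S,\qquad a^2P_S=2y-3\ge3 .$$
They satisfy both relations (3.7) with equality, and $P_S(a_0)=1$.

Let $\eta=\ln(P_S/P)$. Since $0\le\partial F/\partial\ln P\le1/4$, we have $\mathcal D\eta\ge-|\eta|/4$. If $\eta$ were positive at some $a\ge a_0$, it would remain positive for all larger $a$. But $\eta$ vanishes outside the star, so $P\ge P_S$. The first relation (3.7) now gives $\mathcal D\ln(N/N_S)\le0$, and $N=N_S$ outside the star. Together with Eq. (3.6), this proves
$$P\ge P_S\ \text{ and }\ N\ge N_S\quad(a\ge a_0),\qquad\qquad P\ge1\quad(a\le a_0).\tag{3.8}$$

## IV. MINIMUM ENERGY OF MASSIVE PARTICLES AT RELATIVISTIC STARS

For any continuous, piecewise $C^1$ function $J$, expanding $\int w(\phi'+J\phi/w)^2d\lambda\ge0$ and integrating by parts gives
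$$\int_{\lambda_1}^{\lambda_2}w\phi'^2\,d\lambda+\Big[J\phi^2\Big]_{\lambda_1}^{\lambda_2}\ \ge\ \int_{\lambda_1}^{\lambda_2}\left(J'-\frac{J^2}{w}\right)\phi^2\,d\lambda .\tag{4.1}$$
We apply this separately on the two sides of the sphere $\lambda=\lambda_0$ on which $a=a_0$. This sphere may lie inside or outside the matter.

### A. The inner region

We shall prove the Hardy inequality
$$\int_0^{\lambda_0}w\phi'^2\,d\lambda+j\,\phi(\lambda_0)^2\ \ge\ \omega_c^2\int_0^{\lambda_0}\frac{w}{N^2}\,\phi^2\,d\lambda,\tag{4.2}$$
with $j=1$ in classes I and III, and $j=6/5$ in class II.

Take $J=a^2X/(3P^5)$, where $X$ is a function with $0<X\le j$. Then $J\ge0$, and $J(\lambda_0)\le j$ because $P\ge1$. Use $d/d\lambda=(P/3a)\mathcal D$, Eq. (3.6) and $P^{-10}\le P^{-4}$ to obtain
$$J'-\frac{J^2}{w}\ge\frac{a}{9P^4}\,B,\qquad B\equiv\mathcal DX+2X-X^2+5X\,\frac{2\Delta^2+3\mathcal R}{H^2}.$$
On the other hand, $w/N^2=aH^4/P^4$. By Eq. (4.1) with $\lambda_1\to0$, it therefore suffices to choose $X$ so that
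$$B\ge9\omega_c^2H^4 .\tag{4.3}$$

*Class I.* Take $X=1$. By Eq. (3.2), $B\ge1\ge H^4/81$. This is Eq. (4.3) with $\omega_c=1/27$.

*Class III.* Take $X=1$ again, and let $q=H^2/3\in[1,4/3]$. By Eq. (3.5), $B\ge6-5/q$, and so
$$B-q^2\ge\frac{(q-1)(5-q-q^2)}{q}\ge0 .$$
This is Eq. (4.3) with $\omega_c=1/9$.

*Class II.* Define
$$x=\frac{\sqrt2\,H}{3},\qquad Z=\frac{5u+v}{3\sqrt2}.$$
For $\omega_c=2/27$, Eq. (4.3) reads $B\ge x^4$. The bounds $H\ge\sqrt3$, (3.3) and (3.4), together with $5u+v=2H+\Delta$, give
$$\frac45\le x\le\frac65,\qquad Z\le\frac65,\qquad \mathcal DZ\le\frac1x-x,\qquad \frac\Delta H=\frac{2(Z-x)}{x}.$$
Set $\xi=x-1$ and $\zeta=\max\{Z-1,-1/5\}$, so that $|\zeta|\le1/5$. We choose
$$X=1-2\zeta-5\zeta^2\ \in\ [2/5,\,6/5].$$
This is a $C^1$ function of $Z$, with $dX/dZ=-(2+10\zeta)\le0$. Moreover, $|Z-x|\ge|\zeta-\xi|$, because $x\ge4/5$. The terms of $B$ therefore satisfy
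$$\mathcal DX\ge(2+10\zeta)\left(x-\frac1x\right),$$
$$2X-X^2=1-(2+5\zeta)^2\zeta^2\ge1-9\zeta^2,$$
$$5X\,\frac{2\Delta^2+3\mathcal R}{H^2}\ge\frac{16(\zeta-\xi)^2}{x^2}.$$
We combine them using the identities
$$2\left(x-\frac1x\right)+1-x^4=-\left(x^2+2x+3+\frac2x\right)\xi^2,$$
$$10\zeta\left(x-\frac1x\right)=5\left(1+\frac1x\right)\left[\zeta^2+\xi^2-(\zeta-\xi)^2\right].$$
The result is
$$B-x^4\ge\left(2+\frac3x-2x-x^2\right)\xi^2+\left(\frac5x-4\right)\zeta^2+\left(\frac{16}{x^2}-\frac5x-5\right)(\zeta-\xi)^2 .$$
The three coefficients decrease on $0<x\le6/5$. At $x=6/5$ they equal $33/50$, $1/6$ and $35/18$. Hence $B\ge x^4$, and Eq. (4.2) holds in all three classes.

### B. The outer region

Suppose that positive numbers $\omega$, $\alpha$ and $j$ satisfy $m^2\ge\omega^2+\alpha^2$ and
$$9\alpha\le j,\qquad \alpha\left(1-\frac j3\right)\ge\omega^2,\qquad \alpha+3\alpha^2+\frac{j(1-j)}9\ge6\omega^2 .\tag{4.4}$$
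We shall prove that
$$\int_{\lambda_0}^\infty w(\phi'^2+m^2\phi^2)\,d\lambda-j\,\phi(\lambda_0)^2\ \ge\ \omega^2\int_{\lambda_0}^\infty\frac{w}{N^2}\,\phi^2\,d\lambda .\tag{4.5}$$

Let $\beta=j/3-\alpha$, so that $\beta\ge2\alpha$. Take
$$J=y\,[\alpha(y-2)+\beta],\qquad y=y(a).$$
Then $J(\lambda_0)=j$ and $dJ/dy>0$. Because $P\ge P_S$, the derivative $y'=(dy/da)P/3$ is at least its Schwarzschild value $N_S$. Using also $w=y^2N_S$ and $N\ge N_S$, we find
$$\frac1w\left(J'-\frac{J^2}w\right)+m^2-\frac{\omega^2}{N^2}
\ \ge\ \frac1{y^2}\frac{dJ}{dy}-\frac{J^2}{y^3(y-2)}+\omega^2+\alpha^2-\frac{\omega^2y}{y-2}
=\frac{K(y)}{y(y-2)},$$
where
$$K(y)=2\left[\alpha(1+\alpha-\beta)-\omega^2\right](y-2)+(\beta-2\alpha)\left(1-\frac2y\right)-\beta^2-4\omega^2 .$$
The first two conditions (4.4) make $K$ nondecreasing. The third is exactly $K(3)\ge0$. Thus $K\ge0$ for $y\ge3$, and Eq. (4.5) follows from Eq. (4.1).

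### C. The energy bounds

Take $\omega=\omega_c$ and $\alpha=3\omega_c/4$, with $j$ as in Eq. (4.2). The conditions (4.4) hold in each class:

| Class | $\alpha$ | $j$ | First condition | Second condition | Third condition |
|---|---|---|---|---|---|
| I | $1/36$ | $1$ | $1/4\le1$ | $1/54\ge1/729$ | $13/432\ge2/243$ |
| II | $1/18$ | $6/5$ | $1/2\le6/5$ | $1/30\ge4/729$ | $103/2700\ge8/243$ |
| III | $1/12$ | $1$ | $3/4\le1$ | $1/18\ge1/81$ | $5/48\ge2/27$ |

For $m\ge m_0\equiv5\omega_c/4$ we may therefore add Eqs. (4.2) and (4.5). The boundary terms cancel, leaving
$$\int_0^\infty w(\phi'^2+m^2\phi^2)\,d\lambda\ \ge\ \omega_c^2\int_0^\infty\frac w{N^2}\,\phi^2\,d\lambda .\tag{4.6}$$
Hence $\omega_{\min}\ge\omega_c$. For $m<m_0$, write Eq. (4.6) with mass $m_0$ and multiply it by $m^2/m_0^2<1$. This gives $\omega_{\min}\ge\omega_c\,m/m_0=4m/5$, and Eq. (1.1) is proved.

For light particles, let $0<\omega\le1/27$ and $\tau=(27\omega)^2$. Choose
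$$j=\tau,\qquad \alpha=\alpha(\omega)\equiv\omega^2(1+5\tau).$$
The three conditions (4.4) follow, respectively, from
$$9\alpha\le54\omega^2\le\tau,\qquad (1+5\tau)(1-\tau/3)\ge1,\qquad \alpha+\frac{\tau(1-\tau)}9=(82-76\tau)\,\omega^2\ge6\omega^2 .$$
Multiply the class I inequality (4.2) by $\tau\le1$ and add Eq. (4.5). We obtain $\omega_{\min}\ge\omega$ whenever $m^2\ge\omega^2+\alpha(\omega)^2$.

For $m\le1/27$ we may take $\omega^2=m^2-\alpha(m)^2$, since this number is positive and $\alpha(\omega)\le\alpha(m)$. This proves Eq. (1.3).

## V. STARS THAT APPROACH THE MINIMUM ENERGY

For class III, Eq. (1.2) follows from Eq. (1.1) and the clusters of Sec. II. For classes I and II we use stars that pass slowly through a sequence of nearly self-similar configurations.

Fix $H_1\in(\sqrt3,3)$, with $H_1<3/\sqrt2$ in class II. Let $\chi$ be a smooth function supported in $(-1,0)$, with $0\le\chi\le\sqrt{H_1^2-3}$, which equals this upper bound on $[-2/3,-1/3]$. For large $L$ and $-L\le\sigma\le0$, define
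$$H=\sqrt{3+\chi(\sigma/L)^2},\qquad v=\frac{H+\sqrt{H^2-24\dot H}}6,\qquad u=\frac{H-v}2 .\tag{5.1}$$
We recover the metric from $\dot r=ur$, $\dot N=vN$ and $d\lambda=r\,d\sigma$, with $r=3$ and $N=1/\sqrt3$ at $\sigma=0$.

At both ends of the interval, $u=v=1/\sqrt3$. The metric thus joins in a $C^1$ manner to the Schwarzschild exterior at $r=3$. At $\sigma=-L$ it joins in the same way to the core $r\le\delta$ of the cluster (2.5), with $\gamma=1$, $\delta=r(-L)$ and the lapse rescaled by a constant. That core obeys the conditions of all three classes.

It remains to check the conditions in the layer (5.1). By construction $v\Delta=\dot H$, so $\mathcal R=0$, that is, $2p_T=\rho+p_r$. Also, $|\Delta|=|\dot H|/v\le C\chi/L$, with $C$ independent of $L$. The functions $u$ and $v$ equal $H/3+O(1/L)$, and their derivatives are $O(1/L)$. Equations (2.2) and (3.1) then give
$$8\pi r^2p_r=\frac{\chi^2-\Delta^2}3,\qquad 8\pi r^2p_T=\frac{H^2}9+O(1/L),$$
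$$8\pi r^2\rho=1-\frac{H^2}9+O(1/L),\qquad 8\pi r^2(\rho-p_r)=2-\frac{4H^2}9+O(1/L).$$
For large $L$ the first three quantities are nonnegative, so the star is in class I. If $H_1<3/\sqrt2$, the fourth is positive as well, and the star is in class II.

By Eq. (3.6), $\dot P/P=-2\Delta^2/(3H)=O(L^{-2})$. Since $P=1$ at $\sigma=0$, we have $P=1+O(1/L)$ throughout the layer. On $-2L/3\le\sigma\le-L/3$ it follows that
$$u=v=\frac{H_1}3,\qquad b=\frac{H_1^3}{P^3}\to H_1^3,\qquad N\le e^{-L/6},$$
where the last bound uses $v\ge1/2$ in the layer. Applying Eq. (2.4) on this interval gives
$$\limsup_{L\to\infty}\ \omega_{\min}\le\frac1{3H_1^2}.\tag{5.2}$$
The right side tends to $1/27$ as $H_1\to3$, and to $2/27$ as $H_1\to3/\sqrt2$. Since $N(0)\to0$ along these families, Eq. (1.2) is proved in all classes.

Finally, fix any star of class I and let $m\to0$. Insert $\phi=e^{-m^2r}$ in Eq. (2.3); this is allowed as a limit of cutoff functions. The Schwarzschild region dominates the integrals, and to leading order
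$$\int w\phi'^2d\lambda\simeq\frac1{4m^2},\qquad \int w(N^{-2}-1)\phi^2d\lambda\simeq\frac1{2m^4},\qquad \int wN^{-2}\phi^2d\lambda\simeq\frac1{4m^6}.$$
Hence $\omega_{\min}^2\le m^2-m^4[1+o(1)]$. The leading term in Eq. (1.3), which is the familiar hydrogenic one, therefore cannot be improved.

## VI. CONCLUSIONS

We have answered the minimum-energy question of Ref. [1] uniformly over three classes of stars. For a perfect-fluid star with $0\le p\le\rho$ and any equation of state,
$$E\ \ge\ \min\left\{\frac45\,mc^2,\ \frac2{27}\frac{\hbar c^3}{GM}\right\},$$
where the second entry is about $10^{-11}(M_\odot/M)$ eV. The bound improves on the classical one whenever the central lapse is small enough. Along the families of Secs. II and V that approach $\omega_c$, the ratio of the quantum to the classical minimum energy diverges.

The result also limits what can be detected. A static Unruh-DeWitt detector with energy gap $E_0$ absorbs quanta of frequency $\omega=NE_0$. Its tree-level detection rate therefore vanishes if $NE_0<\min\{4m/5,\omega_c\}$. Deep enough in the star, this threshold on $E_0$ exceeds the rest mass of the particle.

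There is no conflict with the collapse of the spectrum found in Ref. [2], because both families studied there leave class I first. The uniform-density star has $p>\rho$ at its center once $R<8M/3$, and the Florides star has $2p_T>\rho+p_r$ at its surface once $R<3M$. Equation (2.6) shows that an arbitrarily small relative violation of the class I condition already allows such a collapse.

Some questions remain open. For $m<5\omega_c/4$, Eq. (1.1) is within a factor $4/5$ of the true minimum, but we have not found the exact infimum. The stars that approach our constants are anisotropic, and we make no claim about their stability. The optimal constant for isotropic fluids alone may thus exceed $2/27$. The proof also relies on spherical symmetry and minimal coupling.
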